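\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\prv}{\mathit{prev}}
\newcommand{\nxt}{\mathit{next}}

\begin{document}
\title{Optimal Color Range Reporting with Shared Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A one-dimensional color reporting query asks for the distinct colors among the points that lie in an interval. Nekrich and Vitter proved that $O(N)$ space and $O(k+1)$ query time suffice for $N$ integer points, where $k$ is the number of reported colors. We give a short proof of this theorem. A query finds one point in the interval and walks along two singly linked lists. The lists of all points together occupy at most $4N$ cells, and a query reads at most $4k+2$ of them. The same argument works in external memory. A separate short argument gives the dynamic version of the theorem.
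\end{abstract}

\section{Introduction}
Let $S$ be a set of $N$ points from the universe $\{0,\ldots,U-1\}$, each of which has a color. In the \emph{color range reporting} problem we store $S$ so that, given $[a,b]$, we can list every color of $S\cap[a,b]$ exactly once. We write $k$ for the size of the answer. There are two obstacles to an $O(k+1)$ query time. The interval may contain far more than $k$ points, so we cannot look at all of them. Nor is there time to find the ranks of $a$ and $b$ by predecessor search.

\paragraph{Previous Work.}
Linear space with $O(\log N+k)$ query time was obtained by Janardan and Lopez~\cite{JL93} and by Gupta et al.~\cite{GJS95}. For a universe of size $O(N)$, the optimal query cost was reached by Muthukrishnan~\cite{Muth02} in internal memory and by Larsen and Pagh~\cite{LP12} in external memory. For \emph{uncolored} points in an arbitrary universe, Alstrup et al.~\cite{ABR01} showed how to find some point of $S\cap[a,b]$ in constant time and linear space. This operation is called \emph{one-reporting}. Mortensen et al.~\cite{MPP05} made it dynamic.

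Nekrich and Vitter~\cite{NV13} obtained $O(N)$ space and $O(k+1)$ time for colored points in an arbitrary universe, together with external and dynamic versions. Their static structure starts from one-reporting and locates a node of a balanced tree by means of fusion trees~\cite{FW93}. It then distinguishes three cases, which are handled by Willard's structure~\cite{W00} in a leaf, by lists of length $\log N$, and by a separate $O(\log N+k)$-time structure. El-Zein et al.~\cite{EMN17} later studied the problem in succinct space.

A second proof of the static bound, the shortest that we know of, is pointed out in~\cite{NV13}. It combines one-reporting with a structure of Chan et al.~\cite{CDSW12} that lists the first colors after a given position. Here the work is done by Chazelle's hive graph~\cite{Cha86}, a planar subdivision refined so that a query can walk from face to face in constant time per step. General persistence techniques~\cite{DSST89}, applied to a move-to-front list, could play the same role.

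\paragraph{Our Results.}
We keep the outline of the second proof: find one point in the range and move outward from it. We replace the hive graph by singly linked lists that are built with a single rule (Lemma~\ref{lem:lists}). This lemma is proved from first principles and is the only data structure that deals with colors. The only cited tools are one-reporting and the hashing on which it rests. Both earlier proofs use them too, and they cannot simply be avoided, since the one-color case of the theorem is constant-time range emptiness. Table~\ref{tab:res} compares the three proofs. The complete proof of the main theorem is Section~\ref{sec:static}.

Tolerating a constant fraction of useless entries is Chazelle's filtering search~\cite{Cha86}. Our rule copies the longest sparse prefix of a list and charges the copy to the discarded entries. It is adapted from the two-sided range reporting structure of Arge and Zeh~\cite{AZ06}. The observation added here is that the rule still works when the list grows at its front, and that this is all that color reporting needs.

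Unlike the hive graph solution, the lists carry over directly to external memory (Section~\ref{sec:ext}). Section~\ref{sec:dyn} gives an independent proof of the dynamic bound. Thus all three theorems of~\cite{NV13} are proved with their original bounds. We do not treat the combined dynamic and external structure that is sketched in the appendix of~\cite{NV13}.

The model is that of~\cite{NV13}: a word RAM with words of at least $\log U$ bits, and space measured in words. Colors are integers of $O(\log U)$ bits. As in~\cite{NV13}, no bound on preprocessing time is claimed.

\begin{table}[tb]
\centering
\begin{tabular}{|l|l|}
\hline
Proof & Needed in addition to one-reporting\\ \hline
\cite{NV13} & balanced tree with truncated lists, fusion trees, Willard's structure,\\
 & a slower color reporting structure, an array for removing duplicates\\ \hline
\cite{CDSW12}, see~\cite{NV13} & reduction to segment intersection, hive graph\\ \hline
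Section~\ref{sec:static} & singly linked lists (Lemma~\ref{lem:lists})\\ \hline
\end{tabular}
\smallskip
\caption{Ingredients of the proofs of the static bound.}
\label{tab:res}
\end{table}

\section{Static Color Reporting with Shared Lists}
\label{sec:static}
We use the following result on uncolored points.

\begin{fact}[\cite{ABR01,FKS84}]\label{fact:one}
A set of $N$ integers, each with a record of $O(1)$ words, can be stored in $O(N)$ space so that, for any $[a,b]$, in $O(1)$ time we either obtain an element of the set in $[a,b]$ together with its record, or learn that there is none.
\end{fact}

For $x\in S$, let $\prv(x)$ and $\nxt(x)$ be the nearest points of the same color strictly to the left and to the right of $x$, or $-\infty$ and $+\infty$ if they do not exist. We store both values and the color with $x$. For $e\in S$, a point $x\ge e$ is \emph{live at $e$} if $\prv(x)<e$, and \emph{dead at $e$} otherwise. Every color of $S\cap[e,b]$ has exactly one point in $[e,b]$ that is live at $e$, namely its leftmost one.

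A list consists of \emph{cells}, each holding a point and a pointer to the following cell. Different lists may share a suffix, and a cell is never changed once it is part of a list.

\begin{lemma}\label{lem:lists}
With at most $2N$ cells in total, we can store for every $e\in S$ an increasing list $R(e)$ of points $x\ge e$ such that
\begin{enumerate}
\item[(i)] $R(e)$ contains all points that are live at $e$;
\item[(ii)] in every prefix of $R(e)$, at least half of the points are live at $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We process the points $e$ from right to left. Let $P$ consist of a new cell for $e$ followed by the list built in the preceding step (the empty list in the first step). A point $x>e$ that is live at $e$ was also live in the preceding step, so $P$ satisfies (i). Call a prefix of $P$ \emph{sparse} if it has more dead than live points at $e$. If there is no sparse prefix, we set $R(e)=P$. Otherwise we apply the following rule.
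\begin{quote}
Take the \emph{longest} sparse prefix of $P$. Copy its live points, in order, to new cells, and link the last copy to the rest of $P$. The result is $R(e)$.
\end{quote}
Only dead points are dropped, so (i) still holds. A prefix of $R(e)$ that consists of copies is entirely live. Any other prefix of $R(e)$ arises by dropping dead points from a prefix of $P$ that is longer than the chosen one, and hence not sparse. This proves (ii).

Each step creates one cell for $e$, and makes no more copies than it drops points. A dropped point occurs in no later list, so at most $N$ points are dropped in all steps together. Hence at most $2N$ cells are created. \qed
\end{proof}

For example, let the points $1,\ldots,6$ be green, red, green, red, green and blue. Then $R(2)=(2,3,4,5,6)$. For $e=1$ the points $3,4,5$ are dead and the longest sparse prefix is $(1,2,3,4,5)$. Thus $R(1)$ consists of copies of $1$ and $2$, followed by the old cell of $6$.

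We also apply Lemma~\ref{lem:lists} to the mirror image of $S$. This gives for every $e$ a decreasing list $L(e)$ of points $x\le e$. It contains all $x\le e$ with $\nxt(x)>e$, and these points make up at least half of every prefix. Finally we store $S$ as in Fact~\ref{fact:one}, with the heads of $R(e)$ and $L(e)$ in the record of $e$. The total space is $O(N)$.

\paragraph{Answering Queries.}
Given $[a,b]$, we find some $e\in S\cap[a,b]$ by Fact~\ref{fact:one}, and stop if there is none. Then we make two walks.
\begin{enumerate}
\item Walk along $R(e)$ while $x\le b$. Report the color of $x$ if $\prv(x)<e$.
\item Walk along $L(e)$ while $x\ge a$. Report the color of $x$ if $x<e$ and $\nxt(x)>b$.
\end{enumerate}
By (i), the first walk reports each color of $S\cap[e,b]$ once. Every other color of $S\cap[a,b]$ has exactly one point $x\in[a,e)$ with $\nxt(x)>b$, whereas a color of $S\cap[e,b]$ has none. These points belong to $L(e)$ because $b\ge e$. So the second walk reports exactly the remaining colors, once each.

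The points of $R(e)$ that are at most $b$ form a prefix, and the live ones among them have distinct colors that occur in $[a,b]$. By (ii) this prefix has at most $2k$ cells. The first walk therefore reads at most $2k+1$ cells, and by symmetry so does the second. We have proved the main theorem of~\cite{NV13}.

\begin{theorem}\label{thm:static}
A set of $N$ colored integer points can be stored in $O(N)$ space so that the $k$ distinct colors in any interval are reported in $O(k+1)$ worst-case time.
\end{theorem}

\section{Shared Lists in External Memory}
\label{sec:ext}
Let $B$ be the number of words in a disk block. We cut $S$ into consecutive chunks $C_1,\ldots,C_n$ of $B$ points, the last one possibly smaller, and put $s_i=\min C_i$ and $t_i=\max C_i$. A cell now occupies $O(1)$ blocks and holds up to $B$ points with their colors and their values of $\prv$ and $\nxt$.

For $i=n,\ldots,1$ we build an increasing list $R_i$ that contains all points live at $s_i$. Let $P$ be a new cell holding $C_i$ followed by $R_{i+1}$, where $R_{n+1}$ is empty. A prefix of $p$ cells with $\ell$ points live at $s_i$ is \emph{sparse} if $p>2\lceil \ell/B\rceil$. To obtain $R_i$, we replace the longest sparse prefix of $P$, if there is one, by $q=\lceil \ell/B\rceil$ new cells that hold its live points, all but the last of them full.

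No prefix of $R_i$ is sparse. Indeed, a prefix of $p'\le q$ copied cells has more than $(p'-1)B$ live points. Any other prefix has the same live points as, and no more cells than, a non-sparse prefix of $P$. A replacement creates $q$ cells and shortens the current list by $p-q>q$ cells. The list grows only through the $n$ cells added at its front, so at most $2n$ cells are created.

Symmetrically we build decreasing lists $L_i$ that contain all $x\le t_i$ with $\nxt(x)>t_i$; the list $L_0$ is empty. The record of a point $e\in C_i$ in Fact~\ref{fact:one} points to $C_i$, $R_{i+1}$ and $L_{i-1}$. The structure occupies $O(\lceil N/B\rceil)$ blocks.

A query finds some $e\in S\cap[a,b]$, say $e\in C_i$, in $O(1)$ I/Os. We scan $L_{i-1}$ while $x\ge a$ and report the color of $x$ if $\nxt(x)>t_{i-1}$. This gives, once each, the colors that occur in $[a,b]$ to the left of $C_i$. We then scan $C_i$ and $R_{i+1}$ while $x\le b$, and report the color of $x$ if $\prv(x)<a\le x$. This gives the remaining colors once each, because a point $x\ge s_{i+1}$ with $\prv(x)<a$ is live at $s_{i+1}$. All cells read from $R_{i+1}$, except possibly the last, lie inside $[a,b]$. They contain at most $k$ live points, so there are at most $2\lceil k/B\rceil$ of them. The same bound holds for $L_{i-1}$.

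\begin{theorem}\label{thm:ext}
In external memory, $O(\lceil N/B\rceil)$ blocks suffice to answer one-dimensional color reporting queries with $O(k/B+1)$ I/Os.
\end{theorem}

\section{Dynamic Color Reporting on a Fixed Tree}
\label{sec:dyn}
Following Mortensen~\cite{M03} and Nekrich and Vitter~\cite{NV13}, we record for each point how far up a tree it remains the leftmost or rightmost point of its color. In~\cite{NV13} the tree is a balanced tree on $S$, and much of the proof deals with the cost of rebalancing it. Since the update bound is stated in terms of $U$ anyway, we use the complete binary tree on the universe, which never changes.

Assume that $U=2^\lambda$. The dynamic counterpart of Fact~\ref{fact:one} is the structure of Mortensen et al., combined with dynamic perfect hashing and a y-fast trie.

\begin{fact}[\cite{MPP05,DKM94,W83}]\label{fact:dyn}
For any constant $\delta>0$, a set of $n$ keys of $O(\lambda)$ bits, each with a record of $O(1)$ words, can be maintained in $O(n)$ space with the following bounds. One-reporting and access to the record of a key take $O(1)$ time. The $k$ keys in an interval are listed in order in $O(k+1)$ time. Insertions, deletions, and predecessor and successor searches take $O(\lambda^\delta)$ amortized time.
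\end{fact}

Updates in Fact~\ref{fact:dyn} use Las Vegas randomization. Our update bounds inherit it, as do those of~\cite{NV13}. The next lemma is derived from Fact~\ref{fact:dyn} in Appendix~\ref{sec:heights}.

\begin{lemma}\label{lem:heights}
Let $\eps>0$ be a constant. A set of $n$ points of the universe, each with a height in $\{0,\ldots,\lambda+1\}$, can be maintained in $O(n)$ space and $O(\lambda^\eps)$ amortized update time so that, given $\alpha$, $\beta$ and $h\in\{0,\ldots,\lambda\}$, the $k$ points in $[\alpha,\beta]$ of height greater than $h$ are reported in $O(k+1)$ time.
\end{lemma}

For $x\ne x'$, let $H(x,x')$ be the height of the lowest common ancestor of the leaves $x$ and $x'$. This is the bit length of their exclusive or, which can be computed in $O(1)$ time~\cite{FW93}. If one argument is infinite, let $H=\lambda+1$. We keep $S$ in two instances of Lemma~\ref{lem:heights}. The height of $x$ is $H(\prv(x),x)$ in the first and $H(x,\nxt(x))$ in the second. Using Fact~\ref{fact:dyn}, we also keep the set $S$, with the color, $\prv$ and $\nxt$ in each record, and the set of pairs $(\text{color of }x,\,x)$ in lexicographic order.

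\paragraph{Answering Queries.}
If $a=b$, we look up $a$. Otherwise let $h=H(a,b)-1$ and $m=2^h\lfloor b/2^h\rfloor$. The children of the lowest common ancestor of $a$ and $b$ have height $h$ and cover $[m-2^h,m-1]\ni a$ and $[m,m+2^h-1]\ni b$. For $x\in S\cap[m,b]$ we have $\prv(x)<m$ exactly when $\prv(x)$ is not below the right child, that is, when $H(\prv(x),x)>h$. So the query $(m,b,h)$ to the first instance returns the leftmost point of each color in $[m,b]$. Symmetrically, the query $(a,m-1,h)$ to the second returns the rightmost point of each color in $[a,m-1]$. Both answers have at most $k$ points. We report the colors of all points in the first answer, and of the points $x$ in the second with $\nxt(x)>b$. Each color of $S\cap[a,b]$ is reported once.

\paragraph{Updates.}
Inserting or deleting $x$ affects the values of $\prv$ and $\nxt$ only for $x$ and its two neighbors of the same color. We find these neighbors by searching in the set of pairs, and make $O(1)$ updates to each structure.

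\begin{theorem}\label{thm:dyn}
For any constant $\eps>0$, one-dimensional color reporting can be supported in $O(N)$ space with $O(k+1)$ query time and $O(\log^\eps U)$ amortized time per insertion or deletion.
\end{theorem}

\setcounter{section}{0}
\renewcommand\thesection{A.\arabic{section}}

\section{Three-Sided Queries with Small Heights}
\label{sec:heights}
In this section we prove Lemma~\ref{lem:heights}, which is needed only for Theorem~\ref{thm:dyn}. Two ideas come from Section~A.1 of~\cite{NV13}: writing heights in a large base, and representing a group of points by its extreme members. We split the heights into digits \emph{before} forming groups. The groups are then small enough to be rebuilt from scratch at every update. We first treat a single digit.

\begin{lemma}\label{lem:digit}
Let $2\le d=O(\sqrt\lambda)$ and let $\delta>0$ be a constant. A set $K$ of $n$ keys of $O(\lambda)$ bits, each with a label in $\{0,\ldots,d-1\}$, can be maintained in $O(n)$ space and $O(d^2+d\lambda^\delta)$ amortized update time so that, given $\alpha$, $\beta$ and $c\in\{0,\ldots,d-1\}$, the $k$ keys in $[\alpha,\beta]$ with label greater than $c$ are reported in $O(k+1)$ time.
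\end{lemma}
\begin{proof}
Call a key \emph{$c$-high} if its label exceeds $c$. We divide $K$ into groups of consecutive keys, each with at least $d$ and fewer than $2d$ keys. If $n<d$, there is a single smaller group. A group is stored as a sorted array. We keep $K$ as in Fact~\ref{fact:dyn}, and the record of a key gives its group and its position there. For every key and every $c$, we store the positions of the nearest $c$-high keys of the same group strictly to its left and right, or a null mark. This takes $O(d\log d)=O(\lambda)$ bits, or $O(1)$ words, per key. Starting from any key of a group that lies in $[\alpha,\beta]$, we can follow these links in both directions and report the $k'$ answers in that group in $O(k'+1)$ time. We call this \emph{searching} the group.

A second instance $W$ of Fact~\ref{fact:dyn} holds pairs in lexicographic order. For every $c$ and every group with a $c$-high key, $W$ contains the pairs $(c,z)$ in which $z$ is the smallest or the largest $c$-high key of the group. If $n<d$, we leave $W$ empty. Thus $|W|\le 2d\cdot n/d=2n$.

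A query finds some $x\in K\cap[\alpha,\beta]$, stopping if there is none, and searches the group of $x$. It then lists the pairs $(c,z)\in W$ with $z\in[\alpha,\beta]$ and searches every other group in which such a $z$ lies. The pairs of one group are adjacent in the listing, so we can avoid searching a group twice. If a group to the right of $x$ contains an answer $z'$, then its smallest $c$-high key lies in $[x,z']\subseteq[\alpha,\beta]$, and so the group is searched. Groups to the left of $x$ are symmetric. Every listed $z$ is itself an answer, so the query takes $O(k+1)$ time.

An update locates the affected group by a predecessor or successor search. A group that falls below $d$ keys is merged with a neighbor, if it has one, and a group with at least $2d$ keys is then halved. The $O(1)$ changed groups are rebuilt in $O(d^2)$ time, and their pairs are replaced by $O(d)$ updates of $W$. \qed
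\end{proof}

\noindent\emph{Proof of Lemma~\ref{lem:heights}.}
We may assume $\eps\le1$. Let $r=\lceil 2/\eps\rceil$ and $d=\lceil(\lambda+2)^{1/r}\rceil=O(\lambda^{\eps/2})$. Write a height $y$ with $r$ digits $y_1\cdots y_r$ in base $d$, most significant first. For a point $x$ of height $y$ and each $t=1,\ldots,r$, we store the key $(t,\,y_1\cdots y_{t-1},\,x)$ with label $y_t$. A key is encoded as an integer with three fields of fixed width, and all $rn$ keys go into one instance of Lemma~\ref{lem:digit} with $\delta=\eps/2$.

We have $y>h$ if and only if there is a $t$ with $y_1\cdots y_{t-1}=h_1\cdots h_{t-1}$ and $y_t>h_t$, and this $t$ is unique. So for each $t$ we report the keys between $(t,\,h_1\cdots h_{t-1},\,\alpha)$ and $(t,\,h_1\cdots h_{t-1},\,\beta)$ with label greater than $h_t$. These $r$ queries return every required point exactly once. Since $r$ is a constant, the space is $O(n)$, the query time is $O(k+1)$, and the update time is $O(d^2+d\lambda^{\eps/2})=O(\lambda^\eps)$. \qed

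\end{document}
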